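\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{hyperref}

\makeatletter \@addtoreset{equation}{section} \makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cx}{\le_{\mathrm{cx}}}

\begin{document}

\title{An isoperimetric inequality for the eigenvalue number\\
in circular $\beta$-ensembles with even $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which set of a given length contains the least fluctuating number of
eigenvalues of the circular $\beta$-ensemble. For every even integer $\beta$ and
every $\beta\le1$ we prove that it is an arc, in the sense of the convex order and
for any number of eigenvalues. In particular, arcs minimize the variance, the gap
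probability and all exponential moments of the eigenvalue number. The same is true
for intervals and the $\mathrm{Sine}_\beta$ process. For all other $\beta>0$ we prove
the inequality for unions of two arcs.
\end{abstract}

\section{Introduction and main results}\label{s:1}

The circular $\beta$-ensemble of size $n$ is the distribution of $n$ points on
$\T=\R/2\pi\mathbb{Z}$ with the density
\begin{equation}\label{p}
p_{n,\beta}(\theta_1,\dots,\theta_n)=Q_{n,\beta}^{-1}\prod_{1\le j<k\le n}
|e^{i\theta_j}-e^{i\theta_k}|^{\beta},\qquad \beta>0,
\end{equation}
where $Q_{n,\beta}$ is the normalizing constant. For $\beta=1,2,4$ these are the
eigenvalue distributions of Dyson's orthogonal, unitary and symplectic circular
ensembles. We write $E$ and $P$ for expectation and probability. For a bounded Borel
function $f$ and a Borel set $A\subset\T$ we put
\[
\N_n[f]=\sum_{j=1}^nf(\theta_j),\qquad \N_n(A)=\N_n[1_A].
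\]
As $n\to\infty$, the points $n\theta_j$, $\theta_j\in(-\pi,\pi]$, converge in law to
a stationary point process on $\R$ of intensity $1/2\pi$ (see \cite{KS:09}). This is
the $\mathrm{Sine}_\beta$ process of \cite{VV:09} (see \cite{Na:14}). The number of
its points in $A\subset\R$ is denoted by $\N(A)$.

The mean $E\{\N_n(A)\}=n|A|/2\pi$ depends only on the length $|A|$, but the
fluctuations depend on the shape of $A$. They are well understood for arcs and
intervals. For example, logarithmic bounds for the variance were proved in
\cite{NV:21}, and the asymptotics of the gap probability was found in \cite{VV:10}.
We are interested in the following isoperimetric problem.

\medskip\noindent
\textit{Among all sets $A$ of a given length, does the arc give the smallest
fluctuations of $\N_n(A)$?}

\medskip\noindent
To compare fluctuations we use the convex order: $X\cx Y$ means that
$E\{\varphi(X)\}\le E\{\varphi(Y)\}$ for every convex function $\varphi$.

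The known results in this direction concern related extremal problems. For $n=2$ the
question reduces to the rearrangement inequality on the circle (see \cite{BT:76}),
because the pair correlation function increases with the distance. This monotonicity
already fails for $n=3$, $\beta=2$. For $\beta=2$ the law of $\N(A)$ is determined by
the eigenvalues of the sine kernel operator $K_A$ in $L_2(A)$. Donoho and Stark
\cite{DS:89} conjectured that the largest of these eigenvalues is maximal when $A$ is
an interval. The conjecture and its analogue on the circle were recently proved by
Abreu and Speckbacher \cite{AS:26}; see \cite{NRT:26} for the existence of optimal
sets in problems of this kind. Arestov and Mendelev \cite{AM:09} showed that the arc
minimizes the least deviation from zero of monic polynomials with all zeros on the
circle. These theorems are about one extremal function and do not compare the laws of
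the eigenvalue numbers. Besides, for $\beta\ne1,2,4$ there is no known determinantal
or Pfaffian kernel to work with.

Our main result is the following.

\begin{theorem}\label{t:1}
Let $\beta$ be a positive even integer, or let $0<\beta\le1$. Then for any $n\ge1$,
any Borel set $A\subset\T$ and an arc $I$ with $|I|=|A|$
\begin{equation}\label{main}
\N_n(I)\cx\N_n(A).
\end{equation}
For the $\mathrm{Sine}_\beta$ process, $\N(I)\cx\N(A)$ for any Borel set
$A\subset\R$ of finite measure and an interval $I$ with $|I|=|A|$.
\end{theorem}

The choices $\varphi(x)=x^2$, $(1-x)_+$ and $e^{tx}$ give, for all $t\in\R$,
\begin{equation}\label{cons}
\begin{gathered}
\mathrm{Var}\{\N_n(A)\}\ge\mathrm{Var}\{\N_n(I)\},\qquad
P\{\N_n(A)=0\}\ge P\{\N_n(I)=0\},\\
E\{e^{t\N_n(A)}\}\ge E\{e^{t\N_n(I)}\},
\end{gathered}
\end{equation}
and the same inequalities for $\N$. Thus every lower bound for these quantities
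which is known for intervals holds for arbitrary sets. For $\beta=2$ we obtain
$\det(1+zK_A)\ge\det(1+zK_I)$ for all $z\ge-1$. Since $\beta$ in Theorem \ref{t:1}
can be arbitrarily large, the theorem also has a zero temperature consequence.

\begin{corollary}\label{c:1}
Let $C\subset\T$ be compact, $|C|>0$, and let $J$ be a closed arc with $|J|=|C|$.
Then for every $n\ge2$
\[
\max_{\theta\in C^n}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|\ge
\max_{\theta\in J^n}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|.
\]
\end{corollary}

For $\beta\le1$ we prove more than (\ref{main}). Let $f^*$ be the symmetric
decreasing rearrangement of $f$, i.e., the even function which is nonincreasing on
$[0,\pi]$ and equimeasurable with $f$.

\begin{theorem}\label{t:2}
Let $0<\beta\le1$. Then for any $n\ge1$ and any bounded Borel function $f:\T\to\R$
\[
\N_n[f^*]\cx\N_n[f].
\]
\end{theorem}

\begin{remark}\label{r:1}
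Theorem \ref{t:2} is false for $\beta=2$, $n=3$. Take $2\pi/3<b<\pi$, small
$\varepsilon>0$ and $f_x=1_{[-b,b]}+1_{[x-\varepsilon,x+\varepsilon]}$, so that
$f_x^*=f_0$ for small $x$. The determinantal formula for the variance gives
\[
\mathrm{Var}\{\N_3[f_x]\}=\mathrm{const}-\frac{1}{\pi^2}
\int_{x-\varepsilon}^{x+\varepsilon}(4\sin b\cos t+\sin2b\cos2t)\,dt .
\]
The integrand is even and strictly convex near $t=0$. Hence the variance for small
$x\ne0$ is less than that for $x=0$.
\end{remark}

So one cannot prove Theorem \ref{t:1} for even $\beta$ by symmetrizing the ensemble
(\ref{p}) itself. We pass instead to an ensemble with a small $\beta$. By a theorem
of Forrester \cite{Fo:09}, the ensemble with $\beta=2r$ consists of every $r$-th point
of the ensemble with $\beta=2/r$. Averaging over the $r$ possible choices can only
decrease the fluctuations, and for an arc it loses nothing. This reduces
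Theorem \ref{t:1} to Theorem \ref{t:2}.

Theorem \ref{t:2} is proved by polarization (see \cite{BT:76}). The main step is a
negative association property of the signs which appear when the circle is folded
along a diameter. For $\beta=1$ these signs form a determinantal process, and the
property is a theorem of Lyons \cite{Ly:03}. We extend it to all $\beta<1$ by a maximum
principle in which $\beta$ is one of the variables.

For the remaining values of $\beta$ we can treat only sets with two components. Here
the logarithmic form of the interaction is not needed.

\begin{theorem}\label{t:3}
Let $W$ be a convex function on $(0,2\pi)$ with $W(2\pi-t)=W(t)$, and let $n$ points
on $\T$ have a density proportional to $\exp\{-\sum_{j<k}W(|\theta_j-\theta_k|)\}$,
$\theta_j\in[0,2\pi)$. Then (\ref{main}) holds for every union $A$ of two arcs. In
particular, it holds for (\ref{p}) with any $\beta>0$. For $\mathrm{Sine}_\beta$ with
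any $\beta>0$ the same is true for unions of two bounded intervals.
\end{theorem}

For the number variance $V(s)=\mathrm{Var}\{\N([0,s])\}$ of $\mathrm{Sine}_\beta$,
Theorem \ref{t:3} with $A=[0,a]\cup[a+b,a+b+c]$ gives the Hlawka type inequality
\[
V(a)+V(b)+V(c)+V(a+b+c)\ge V(a+b)+V(b+c)+V(a+c),\qquad a,b,c\ge0.
\]

\begin{remark}
We expect that (\ref{main}) holds for all $\beta>0$ and all $A$. We do not prove it
when $\beta>1$ is not an even integer and $A$ has three or more components.
\end{remark}

\section{Proofs}\label{s:2}

\textit{Proof of Theorem \ref{t:1}.}
For $\beta\le1$ inequality (\ref{main}) is Theorem \ref{t:2} with $f=1_A$. Let
$\beta$ be even.

Given a set $Y$ of $rn$ distinct points of $\T$, number them counterclockwise as
$y_1,\dots,y_{rn}$ and put
\[
Y_l=\{y_l,y_{l+r},\dots,y_{l+(n-1)r}\},\qquad l=1,\dots,r.
\]
Let $\iota$ be uniformly distributed on $\{1,\dots,r\}$ and independent of $Y$. We use
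the following known results.

\begin{lemma}\label{l:1}
\emph{(i) (\cite{Fo:09}; for $r=2$, \cite{MD:63}.)} Let $r\ge2$ be an integer, and
let $Y$ be the circular ensemble of size $rn$ with $\beta=2/r$. Then $Y_\iota$ is the
circular ensemble of size $n$ with $\beta=2r$.

\emph{(ii) (\cite{Gu:62}.)} Let $r=2$, and let $Y$ be the union of two independent
circular ensembles of size $n$ with $\beta=1$. Then $Y_\iota$ is the circular ensemble
of size $n$ with $\beta=2$.
\end{lemma}

Take $Y$ from (i) with $r=\beta/2$ if $\beta\ge4$, and from (ii) if $\beta=2$. Denote
by $Y(A)$ and $Y_l(A)$ the numbers of points of $Y$ and $Y_l$ in $A$. In both cases
\begin{equation}\label{YA}
Y(I)\cx Y(A).
\end{equation}
In case (i) this is Theorem \ref{t:2}, since $2/r\le1$. In case (ii) it follows from
Theorem \ref{t:2} too, because the convex order is preserved under addition of
independent random variables.

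Let $\varphi$ be convex. Since $\N_n(A)$ and $\N_n(I)$ are integers, we may replace
$\varphi$ by the convex function which coincides with it on $\mathbb{Z}$ and is affine
between consecutive integers. Lemma \ref{l:1} and Jensen's inequality give
\begin{equation}\label{Jen}
E\{\varphi(\N_n(A))\}=E\Big\{\frac1r\sum_{l=1}^r\varphi(Y_l(A))\Big\}
\ge E\{\varphi(Y(A)/r)\}.
\end{equation}
The points of $Y$ which lie in the arc $I$ are cyclically consecutive. Therefore the
integers $Y_1(I),\dots,Y_r(I)$ differ from each other by at most one, and $\varphi$ is
affine on an interval which contains all of them. So for $A=I$ we have equality in
(\ref{Jen}). Applying (\ref{YA}) to the convex function $\varphi(x/r)$, we get
\[
E\{\varphi(\N_n(A))\}\ge E\{\varphi(Y(A)/r)\}\ge E\{\varphi(Y(I)/r)\}
=E\{\varphi(\N_n(I))\},
\]
which is (\ref{main}).

It remains to pass to the limit. If $A\subset\R$ is a finite union of bounded
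intervals, then $\N_n(n^{-1}A)$ converges in law to $\N(A)$. The function $(k-x)_+$
is convex, and it is bounded on $\mathbb{Z}_+$. Hence
\begin{equation}\label{put}
E\{(k-\N(I))_+\}\le E\{(k-\N(A))_+\},\qquad k=1,2,\dots
\end{equation}
Since $E\{|\N(A)-\N(A')|\}\le|A\triangle A'|/2\pi$, inequality (\ref{put}) extends to
all sets of finite measure. The means of $\N(I)$ and $\N(A)$ are equal, so (\ref{put})
also holds with $(x-k)_+$ in place of $(k-x)_+$. Finally, a convex function on
$\mathbb{Z}_+$ is the sum of an affine function and a series in the functions
$(x-k)_+$ with nonnegative coefficients. Thus $\N(I)\cx\N(A)$.

$\square$

\bigskip

\textit{Proof of Corollary \ref{c:1}.}
Let $\Delta=\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|$. The inequality for the gap
probability in (\ref{cons}) with $A=\T\setminus C$ means that
\[
\int_{C^n}\Delta^\beta\,d\theta\ge\int_{J^n}\Delta^\beta\,d\theta,\qquad
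\beta=2,4,6,\dots
\]
Raise both sides to the power $1/\beta$ and let $\beta\to\infty$. The limit on the
left is at most $\max_{C^n}\Delta$, and the limit on the right is $\max_{J^n}\Delta$.

$\square$

\bigskip

\textit{Proof of Theorem \ref{t:2}.}
We need two lemmas. The first one is a classical consequence of Hoeffding's
covariance identity (see \cite{Tc:80}).

\begin{lemma}\label{l:2}
Let $U,V,V'$ be bounded random variables. Assume that $V$ and $V'$ have the same law
and that
\[
P\{U>s,\,V>t\}\le P\{U>s,\,V'>t\},\qquad s,t\in\R.
\]
Then $U+V\cx U+V'$.
\end{lemma}

Indeed, for smooth $\varphi$
\begin{multline*}
E\{\varphi(U+V')\}-E\{\varphi(U+V)\}\\
=\iint\varphi''(s+t)\big(P\{U>s,V'>t\}-P\{U>s,V>t\}\big)\,ds\,dt,
\end{multline*}
and any convex function is a locally uniform limit of smooth convex functions.

To state the second lemma, put
\[
G(t)=\log\coth(|t|/2)>0,\qquad t\ne0.
\]
For $\gamma>0$, $h\in\R^n$ and distinct real numbers $u_1,\dots,u_n$ define the weight
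\begin{equation}\label{w}
w(s)=\exp\Big\{\sum_jh_js_j-\gamma\sum_{j<k}G(u_j-u_k)s_js_k\Big\},
\qquad s\in\{0,1\}^n.
\end{equation}

\begin{lemma}\label{l:3}
If $0<\gamma\le2$, then the probability measure proportional to $w$ is negatively
associated. That is, $\mathrm{Cov}\{F,F'\}\le0$ for any nondecreasing functions $F,F'$
on $\{0,1\}^n$ which depend on disjoint sets of coordinates.
\end{lemma}

We postpone the proof of Lemma \ref{l:3} and first derive the theorem.

Let $\sigma$ be a reflection of $\T$, and let $\T_+$ be one of the two half-circles
which it interchanges. The polarization $f^\sigma$ is the function which equals
$\max(f,f\circ\sigma)$ on $\T_+$ and $\min(f,f\circ\sigma)$ outside $\T_+$. We claim
that
\begin{equation}\label{pol}
\N_n[f^\sigma]\cx\N_n[f].
\end{equation}
By rotation invariance we may assume that $\sigma(\theta)=-\theta$ and
$\T_+=(0,\pi)$. Write $\theta_j=\eta_jx_j$ with $x_j\in(0,\pi)$ and $\eta_j=\pm1$, and
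condition on $x_1,\dots,x_n$. These numbers are almost surely distinct. With
$u_j=\log\tan(x_j/2)$ we have
\[
\frac{|e^{ix_j}-e^{ix_k}|}{|e^{ix_j}-e^{-ix_k}|}
=\frac{|\tan(x_j/2)-\tan(x_k/2)|}{\tan(x_j/2)+\tan(x_k/2)}=e^{-G(u_j-u_k)}.
\]
Hence the conditional law of the signs is proportional to
\begin{equation}\label{signs}
\exp\Big\{-\beta\sum_{j<k}G(u_j-u_k)1_{\eta_j=\eta_k}\Big\}.
\end{equation}
Put $s_j=(1+\eta_j)/2$. Then $1_{\eta_j=\eta_k}=1-s_j-s_k+2s_js_k$. So (\ref{signs}) is
proportional to (\ref{w}) with
\[
\gamma=2\beta\le2,\qquad h_j=\beta\sum_{k\ne j}G(u_j-u_k),
\]
and the signs are negatively associated by Lemma \ref{l:3}.

Now set
\begin{gather*}
c=\frac12\sum_j\big(f(x_j)+f(-x_j)\big),\qquad a_j=\frac12\big(f(x_j)-f(-x_j)\big),\\
U=\sum_{j:\,a_j>0}a_j\eta_j,\qquad V=\sum_{j:\,a_j<0}|a_j|\eta_j.
\end{gather*}
Then
\[
\N_n[f]=c+U-V,\qquad \N_n[f^\sigma]=c+U+V.
\]
The variables $U$ and $V$ are nondecreasing functions of disjoint sets of signs.
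Moreover, $V$ and $-V$ have the same conditional law, since (\ref{signs}) is invariant
under $\eta\to-\eta$. Therefore, for the conditional probabilities,
\begin{align*}
P\{U>s,V>t\}&\le P\{U>s\}P\{V>t\}\\
&=P\{U>s\}P\{-V>t\}\le P\{U>s,-V>t\}.
\end{align*}
Lemma \ref{l:2} with $V'=-V$ gives (\ref{pol}) conditionally on $x_1,\dots,x_n$.
Integration over these variables proves (\ref{pol}).

Next we go from $f$ to $f^*$. Divide $\T$ into $M$ equal cells, with $0$ as a division
point. Suppose first that $f$ is constant on each cell. Halving the cells, we may
assume that each value of $f$ is taken on an even number of cells. Let $o$ be the point
at a quarter of a cell from $0$. The centers of the cells have pairwise different
distances to $o$.

Any two cells are interchanged by a reflection which preserves the division. The axis
of such a reflection does not pass through $o$, and we take for $\T_+$ the half-circle
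which contains $o$. The polarization permutes the values of $f$ on the cells. Unless
it leaves $f$ unchanged, it strictly decreases the sum
\[
\sum_{\text{cells }q}f(q)\,\mathrm{dist}(\text{center of }q,\,o).
\]
So after finitely many polarizations we obtain a function whose values do not increase
with the distance of the cell from $o$. In this order the cells lie alternately on the
two sides of $0$, and hence the function obtained is $f^*$. Together with (\ref{pol}),
this proves the theorem for step functions.

A general bounded $f$ is the $L_1$ limit of uniformly bounded step functions $f_M$ of
the above type. Rearrangement is a contraction in $L_1$, so $f_M^*\to f^*$ in $L_1$.
It remains to observe that
\[
E\{|\N_n[f]-\N_n[g]|\}\le\frac{n}{2\pi}\|f-g\|_{L_1}
\]
and that a convex function on $\R$ is Lipschitz on bounded intervals.

$\square$

\bigskip

\textit{Proof of Lemma \ref{l:3}.}
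After affine changes of $F$ and $F'$ we may assume that their values lie in $[1,2]$.
Put
\[
(g_1,g_2,g_3,g_4)=(FF',\,1,\,F,\,F'),\qquad
(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1,-1),
\]
and
\[
\Phi(\gamma,h,u)=\sum_{\alpha=1}^4\epsilon_\alpha\log\sum_sg_\alpha(s)w(s).
\]
Let $\mathcal{U}\subset\R^n$ be the open set of vectors with distinct coordinates. The
function $\Phi$ is smooth on $(0,\infty)\times\R^n\times\mathcal{U}$, and
$|\Phi|\le\log4$. We have to prove that $\Phi\le0$ for $\gamma\le2$.

\medskip
\textit{Step 1. The case $\gamma=2$.}
By Cauchy's determinant formula, for any $S\subset\{1,\dots,n\}$
\[
\det\Big\{\frac{1}{\cosh((u_j-u_k)/2)}\Big\}_{j,k\in S}
=\prod_{j<k,\ j,k\in S}\tanh^2\frac{u_j-u_k}{2}.
\]
So for $\gamma=2$ the weight $w(1_S)$ is the principal minor, indexed by $S$, of the
symmetric matrix
\[
L_{jk}=\frac{e^{(h_j+h_k)/2}}{\cosh((u_j-u_k)/2)}.
\]
All these minors are positive, hence $L$ is positive definite. The normalized measure
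is then determinantal with the kernel $L(1+L)^{-1}$, which is a positive contraction.
By \cite[Theorem 8.1]{Ly:03}, a determinantal measure whose kernel is a positive
contraction is negatively associated. Thus
\begin{equation}\label{base}
\Phi(2,h,u)\le0.
\end{equation}

\textit{Step 2. Penalization.}
Fix $\gamma_0\in(0,2)$ and $\kappa>0$. Put
\[
\Pi(h,u)=\sum_{j<k}G(u_j-u_k)+\sum_j\sqrt{1+h_j^2}+\sum_j\sqrt{1+u_j^2}.
\]
The sublevel sets of $\Pi$ are compact subsets of $\R^n\times\mathcal{U}$. So for
$0<\delta<1$ the function
\[
\Phi+\kappa\gamma-\delta\Pi
\]
attains its maximum $M_\delta$ on $[\gamma_0,2]\times\R^n\times\mathcal{U}$. As
$\delta\downarrow0$, the number $M_\delta$ increases to the finite limit
$\sup(\Phi+\kappa\gamma)$. At a maximum point
$M_{\delta/2}\ge M_\delta+\delta\Pi/2$, and therefore
\begin{equation}\label{pen}
\delta\Pi\le2(M_{\delta/2}-M_\delta)\to0,\qquad\delta\to0.
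\end{equation}

We will show that for all small $\delta$ the maximum points have $\gamma=2$. Then
(\ref{base}) gives $M_\delta\le2\kappa$, and so $\Phi\le2\kappa$ on
$[\gamma_0,2]\times\R^n\times\mathcal{U}$. Since $\kappa$ and $\gamma_0$ are arbitrary,
this will prove the lemma.

Suppose, on the contrary, that there are maximum points with $\gamma<2$ for a sequence
$\delta\to0$. At these points $\gamma$ can be increased, hence
\begin{equation}\label{contr}
\partial_\gamma\Phi\le-\kappa.
\end{equation}
From now on everything is evaluated at these points. The constants $C$ and the
constants in $O(\cdot)$ depend only on $n$ and $\gamma_0$. Set
\[
d=\min\{1,\min_{j\ne k}|u_j-u_k|\},\qquad R=1+\max_j|u_j|.
\]
Since $G(t)\ge\log(1/|t|)$, we have $\log(1/d)\le\Pi$, and also $R\le1+\Pi$. So
(\ref{pen}) implies
\begin{equation}\label{small}
\delta\big(R+\log(1/d)+\log(1/\delta)\big)\to0.
\end{equation}

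\textit{Step 3. The conditions of maximum.}
Let $\langle\cdot\rangle_\alpha$ be the average with respect to the probability measure
proportional to $g_\alpha w$. Regard $s$ as a column vector, and put
\[
m_\alpha=\langle s\rangle_\alpha,\qquad
H=\sum_{\alpha=1}^4\epsilon_\alpha\langle ss^T\rangle_\alpha .
\]
Since $G'(t)=-1/\sinh t$, differentiation of $\Phi$ gives
\begin{gather}
\nabla_h\Phi=\sum_\alpha\epsilon_\alpha m_\alpha,\qquad
\nabla_h^2\Phi=H-\sum_\alpha\epsilon_\alpha m_\alpha m_\alpha^T,\label{dh}\\
\partial_{u_j}\Phi=\gamma\sum_{k\ne j}\frac{H_{jk}}{\sinh(u_j-u_k)},\qquad
\partial_\gamma\Phi=-\sum_{j<k}H_{jk}G(u_j-u_k).\label{du}
\end{gather}
The first and second order conditions in $h$ yield
\[
\nabla_h\Phi=O(\delta),\qquad \nabla_h^2\Phi\le\delta\,\mathrm{Id}.
\]
We draw two consequences. First, $s_j^2=s_j$, so
$H_{jj}=\partial_{h_j}\Phi=O(\delta)$. Second, $m_1=m_3+m_4-m_2+O(\delta)$. With
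$a=m_3-m_2$ and $b=m_4-m_2$ this gives
\begin{align*}
\sum_\alpha\epsilon_\alpha m_\alpha m_\alpha^T&=ab^T+ba^T+O(\delta)\\
&=\tfrac12(a+b)(a+b)^T-\tfrac12(a-b)(a-b)^T+O(\delta).
\end{align*}

Define the symmetric matrix $K$ by
\[
K_{jj}=0,\qquad K_{jk}=H_{jk}+\delta/\gamma\quad(j\ne k).
\]
Its entries are bounded by $C$, and $K=H+O(\delta)$. By (\ref{dh}) and the above,
\begin{equation}\label{Lor}
K=vv^T-D+O(\delta),
\end{equation}
where $v=(a+b)/\sqrt2$ and
\[
D=\delta\,\mathrm{Id}-\nabla_h^2\Phi+\tfrac12(a-b)(a-b)^T
\]
is a real positive semidefinite matrix. Thus, up to a small error, $K$ has at most one
positive direction.

By (\ref{du}), the first order condition in $u_j$ reads
\begin{equation}\label{eq}
\rho_j:=\sum_{k\ne j}\frac{K_{jk}}{\sinh(u_j-u_k)}
=\frac{\delta}{\gamma}\,\frac{u_j}{\sqrt{1+u_j^2}}=O(\delta).
\end{equation}
Moreover, $\sum_j\rho_j=0$, because $K$ is symmetric.

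\medskip
\textit{Step 4. The sign of the energy.}
We now prove that (\ref{Lor}) and (\ref{eq}) imply
\begin{equation}\label{energy}
\sum_{j\ne k}K_{jk}G(u_j-u_k)\le o(1).
\end{equation}
For $\delta=0$, relations (\ref{eq}) are a form of the saddle point equations for high
energy string amplitudes \cite{GM:87}. As in that theory, we read them as the vanishing
of a quadratic differential.

For $\xi,\zeta\in\mathbb{C}^n$ write $K(\xi,\zeta)=\sum_{j,k}K_{jk}\xi_j\zeta_k$, and
similarly for $D$. Since $D$ is real and positive semidefinite,
$|D(\xi,\xi)|\le D(\xi,\bar\xi)$. Hence
\[
|v^T\xi|^2-D(\xi,\bar\xi)\le|v^T\xi|^2-|D(\xi,\xi)|\le|(v^T\xi)^2-D(\xi,\xi)|,
\]
and (\ref{Lor}) gives
\begin{equation}\label{CS}
K(\xi,\bar\xi)\le|K(\xi,\xi)|+C\delta\|\xi\|^2,\qquad\xi\in\mathbb{C}^n.
\end{equation}

We apply this bound to
\[
\xi_j(z)=\frac{1}{\sinh(z-u_j)},\qquad z\in\Sigma:=\{z:|\Im z|<\pi/2\}.
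\]
In the strip $\Sigma$ we have $|\xi_j(z)|\le C/|z-u_j|$, and
$|\xi_j(z)|\le Ce^{-|\Re z-u_j|}$ if $|\Re z-u_j|\ge1$. The function
\[
G_j(z)=\log\Big|\coth\frac{z-u_j}{2}\Big|
\]
is the Green function of $\Sigma$ with the pole $u_j$, and
$\nabla G_j\cdot\nabla G_k=\Re(\xi_j\bar\xi_k)$. For $j\ne k$ Green's formula gives
\[
\int_\Sigma\nabla G_j\cdot\nabla G_k\,d^2z=2\pi G_j(u_k)=2\pi G(u_j-u_k),
\]
where $d^2z$ is the area element. Since $K$ is symmetric and has zero diagonal, we
obtain
\begin{equation}\label{Green}
2\pi\sum_{j\ne k}K_{jk}G(u_j-u_k)=\int_\Sigma K(\xi,\bar\xi)\,d^2z.
\end{equation}

On the other hand, the identity
\[
\xi_j(z)\xi_k(z)=\frac{\coth(z-u_j)-\coth(z-u_k)}{\sinh(u_j-u_k)},\qquad j\ne k,
\]
implies
\[
K(\xi,\xi)=2\sum_j\rho_j\coth(z-u_j).
\]
The integral of $|\coth(z-u_j)|$ over $\Sigma\cap\{|\Re z|\le R\}$ is at most $CR$. For
$\pm\Re z>R$ we use $\sum_j\rho_j=0$ and replace $\coth(z-u_j)$ by $\coth(z-u_j)\mp1$,
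which decays exponentially. Thus (\ref{eq}) yields
\begin{equation}\label{I1}
\int_\Sigma|K(\xi,\xi)|\,d^2z\le C\delta R.
\end{equation}

Let $B_j$ be the disc of radius $\delta d/2$ with the center $u_j$, and let
$\Sigma'=\Sigma\setminus\bigcup_jB_j$. Then
\begin{equation}\label{I2}
\int_{\Sigma'}\|\xi\|^2\,d^2z\le C\Big(1+\log\frac{1}{\delta d}\Big).
\end{equation}
In $B_j$ we have $|\xi_k|\le C/d$ for all $k\ne j$. Using $K_{jj}=0$ once more, we get
\begin{equation}\label{I3}
\int_{B_j}|K(\xi,\bar\xi)|\,d^2z\le
C\int_{B_j}\Big(\frac{1}{d\,|z-u_j|}+\frac{1}{d^2}\Big)d^2z\le C\delta.
\end{equation}
Now estimate the right hand side of (\ref{Green}) by (\ref{CS}), (\ref{I1}) and
(\ref{I2}) on $\Sigma'$, and by (\ref{I3}) on the discs. The result is
\[
\sum_{j\ne k}K_{jk}G(u_j-u_k)\le C\delta\Big(R+\log\frac{1}{\delta d}\Big),
\]
and (\ref{energy}) follows from (\ref{small}).

Finally, $G>0$ and $H_{jk}\le K_{jk}$ for $j\ne k$. Hence (\ref{du}) and (\ref{energy})
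give
\[
\partial_\gamma\Phi\ge-\sum_{j<k}K_{jk}G(u_j-u_k)\ge-o(1).
\]
This contradicts (\ref{contr}) for small $\delta$ and completes the proof of the lemma.

$\square$

\bigskip

\textit{Proof of Theorem \ref{t:3}.}
After a rotation we may assume that
\[
A=[0,a]\cup[p,p+c],\qquad 0<a\le p<p+c\le2\pi,\qquad I=[-c,a].
\]
Put
\[
U=\N_n([0,a]),\qquad V=\N_n([2\pi-c,2\pi]),\qquad V'=\N_n([p,p+c]).
\]
Then $\N_n(I)=U+V$ and $\N_n(A)=U+V'$ almost surely.

Condition on the event $\N_n((0,p))=k$. The reflection $\theta\to p-\theta$ preserves
this event and the distribution of the points, and it interchanges $[p,p+c]$ and
$[-c,0]$. So $V$ and $V'$ have the same conditional law.

The ordered points have a conditional density $\psi$, which is proportional to
$\exp\{-\sum_{j<l}W(x_l-x_j)\}$ on the set
\[
0<x_1<\dots<x_k<p<x_{k+1}<\dots<x_n<2\pi
\]
and vanishes elsewhere. This set is closed under the coordinatewise maximum $x\vee y$
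and minimum $x\wedge y$. For $j<l$ the numbers
\[
(x\vee y)_l-(x\vee y)_j,\qquad(x\wedge y)_l-(x\wedge y)_j
\]
lie between $x_l-x_j$ and $y_l-y_j$ and have the same sum as these two numbers. Hence
the convexity of $W$ implies
\[
\psi(x\vee y)\psi(x\wedge y)\ge\psi(x)\psi(y).
\]
For densities with this property, any two bounded functions which are monotone in the
same direction have a nonnegative covariance. This is the continuous form of the FKG
inequality (see \cite{KR:80}).

The numbers
\[
U=\#\{j\le k:x_j\le a\},\qquad V'=\#\{j>k:x_j\le p+c\}
\]
are nonincreasing functions of $x$, while $V=\#\{j>k:x_j\ge2\pi-c\}$ is nondecreasing.
Therefore, for the conditional probabilities,
\begin{align*}
P\{U>s,V>t\}&\le P\{U>s\}P\{V>t\}\\
&=P\{U>s\}P\{V'>t\}\le P\{U>s,V'>t\}.
\end{align*}
Lemma \ref{l:2} gives $U+V\cx U+V'$ conditionally, and averaging over $k$ proves
(\ref{main}).

The density (\ref{p}) corresponds to $W(t)=-\beta\log(2\sin(t/2))$, which is convex on
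$(0,2\pi)$. The assertion for $\mathrm{Sine}_\beta$ follows by the limiting argument
given at the end of the proof of Theorem \ref{t:1}.

$\square$

\end{document}
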